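\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}_{1,2}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sp}{\mathcal{S}_2}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\allowdisplaybreaks

\title{L\'evy-driven BSDEs with Driver of Arbitrary Growth:\\ an Exact Solvability Criterion without Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

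\begin{document}
\maketitle

\begin{abstract}
Geiss and Steinicke solved L\'evy-driven BSDEs with a locally Lipschitz generator and a bounded terminal value with bounded Malliavin derivative. Their generator depends on $U$ through an integral with weight $\kappa(x)=1\wedge|x|$, and its slope in $U$ is at least $-1$, so that solutions can be compared. We determine, for every L\'evy measure $\nu$ and every weight $\kappa\ge0$, how far the slope condition can be relaxed. A lower bound $-L(R)$ for arguments of size $R$ guarantees a solution with bounded $Z$ and $U$ if and only if
\[
\int_1^\infty\frac{dR}{R\,\big(1+\int (L(R)\kappa-1)^+\,d\nu\big)}=\infty .
\]
The case $\kappa\equiv1$ answers their question about omitting the weight. Sufficiency follows from a theorem on existence, uniqueness and Malliavin differentiability which imposes no integral form on the generator and allows unbounded terminal values.
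\end{abstract}

\noindent\textit{Keywords:} BSDEs with jumps; superquadratic generator; bounded Malliavin derivative; Osgood condition; blow-up

\section{Introduction}

Let $W$ be the Brownian part and $\tilde N$ the compensated jump measure of a L\'evy process with L\'evy measure $\nu$ on $\R_0=\R\setminus\{0\}$. We study the scalar backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T\f(s,Y_s,Z_s,U_s)ds-\int_t^TZ_sdW_s-\int_{]t,T]\times\R_0}U_s(x)\tilde N(ds,dx)
\end{equation}
when $\xi$ has a bounded Malliavin derivative and $\f$ may grow arbitrarily fast in $(z,\bu)$. The model case is
\begin{equation}\label{form}
\f(t,y,z,\bu)=f(t,y,z,G(t,\bu)),\qquad G(t,\bu)=\int_{\R_0}g(t,\bu(x))\kappa(x)\nu(dx),
\end{equation}
where $f(t,y,z,v)$ is Lipschitz in $y$ and locally Lipschitz in $(z,v)$. For bounded data, Geiss and Steinicke \cite[Theorem 3.4]{GS} obtained a Malliavin differentiable solution with bounded $Y$, $Z$ and $U$, provided that
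\begin{equation}\label{old}
\kappa(x)=1\wedge|x|\qquad\text{and}\qquad \partial_vf(t,y,z,v)\,\partial_wg(t,w)\ge-1 .
\end{equation}
The inequality makes the comparison theorem available, which in general fails for equations with jumps \cite{BBP,Royer}. Whether the weight can be omitted is left open in \cite{GS}.

Our first result, Theorem \ref{main}, needs neither \eqref{form} nor \eqref{old}. It assumes local uniform continuity of $\f$ and allows the inequality required for comparison to be violated by a multiple of $\ell(R)\|\bu-\bu'\|_\infty$ for arguments of size $R$. If $\int^\infty dR/(R\ell(R))=\infty$, there is a unique solution with bounded $(Z,U)$ on every time interval, and it obeys explicit bounds. Under the assumptions of \cite{GS} these are the bounds found there.

The method of bounding $Z$ through the Malliavin derivative of $Y$ is due, for Brownian BSDEs of arbitrary growth, to Cheridito and Nam \cite{CN}. By Delbaen, Hu and Bao \cite{DHB}, boundedness of $\xi$ alone does not give existence for such equations, and boundedness of $Y$ alone does not give uniqueness. For equations with jumps and at most quadratic growth in $z$ we refer to \cite{BBK,FT}. The closest continuation of \cite{GS} is by H.~Geiss, Labart, Richou and Steinicke \cite{GLRS}. They treat unbounded path-dependent data and generators of polynomial growth, and they keep both parts of \eqref{old}. They also admit certain unbounded Malliavin derivatives, which we do not consider. Without monotonicity in $\bu$, the globally Lipschitz case is classical \cite{BBP}; see \cite{HSW} for the associated integro-differential equations. Bahlali, Eddahbi and Essaky \cite{BEE} allow local Lipschitz constants of order $\sqrt{\log R}$. These results exclude even quadratic growth.

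Our second result, Theorem \ref{crit}, shows that the first is optimal. Let $\kappa\ge0$ be any weight and replace $-1$ in \eqref{old} by a bound $-L(R)$ for arguments of size $R$. Then all equations of the resulting class have a solution with bounded $(Z,U)$ if and only if
\begin{equation}\label{osgood}
\int_1^\infty\frac{dR}{R\,(1+\Lambda(L(R)))}=\infty,\qquad\text{where}\quad \Lambda(s):=\int_{\R_0}(s\kappa(x)-1)^+\nu(dx)\in[0,\infty].
\end{equation}
Here are three consequences.
\begin{itemize}
\item For $\kappa=1\wedge|x|$ and any $\nu$, the number $-1$ may be replaced by any negative constant, and even by a bound of order $-\sqrt{\log R\,\log\log R}$.
\item For $\kappa=1\wedge|x|$ and $\alpha$-stable jumps, a bound of order $-(\log R)^\vartheta$ is admissible exactly when $\vartheta\le1/(\alpha\vee1)$.
\item The weight may be omitted if the bounds on the Malliavin derivatives are $\nu$-integrable. If $\nu$ is infinite, the constant $-1$ then cannot be lowered at all.
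\end{itemize}
For $\kappa\in L_2(\nu)$ the criterion stays the same if the slope is allowed to grow with $v$ only, or with $z$ only.

Section \ref{setting} contains the notation and the estimate that takes the place of the comparison theorem. Theorem \ref{main} is proved in Section \ref{sec3} and Theorem \ref{crit} in Section \ref{sec4}. The appendix proves a lemma on shifts of the underlying paths.

\section{Setting and preliminaries}\label{setting}

\subsection{The canonical space}
Let $\Omega=C_0([0,T])\times\mathbf N$, where $\mathbf N$ is the space of counting measures on $]0,T]\times\R_0$ that are finite on each set $]0,T]\times\{|x|>\eps\}$. Under $\PP$ the coordinates are a standard Brownian motion $W$ and an independent Poisson random measure $N$ with intensity $dt\,\nu(dx)$. We write $(\F^\circ_t)$ for the canonical filtration and $(\F_t)$ for its augmentation. For a L\'evy process without Brownian part, delete everything that refers to $W$ or $Z$. Put
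\[
\mu=\delta_0+\nu,\qquad M(dt,dx)=dW_t\,\delta_0(dx)+\tilde N(dt,dx).
\]

\subsection{Notation for BSDEs}
\begin{itemize}
\item $\|\cdot\|$ is the norm of $L_2(\nu)$ and $\|\cdot\|_1$ that of $L_1([0,T])$. We write $L_2$ for $L_2(\PP)$.
\item $\Sp$ consists of the adapted c\`adl\`ag $Y$ with $\sup_t|Y_t|\in L_2$.
\item A pair $(Z,U)$ is identified with the field $\uZ_{t,0}=Z_t$, $\uZ_{t,x}=U_t(x)$ for $x\ne0$. The space $L_2(M)$ consists of the predictable fields in $L_2(\PP\otimes dt\otimes\mu)$. We always choose $(\F_t^\circ)$-predictable versions.
\item A \emph{solution} to the BSDE $(\xi,\f)$ is a triple $\Theta=(Y,Z,U)\in\Sp\times L_2(M)$ which satisfies \eqref{bsde} with an a.s.\ absolutely convergent $ds$-integral. Solutions on $[t_0,T]$ are defined in the same way. The symbol $\Delta$ denotes the difference of two solutions or of their data.
\end{itemize}

\subsection{Malliavin derivatives and shifts}
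The space $\DD$ and the derivative $D_{r,x}$ are defined by the chaos expansion with respect to $M$, as in \cite{GS,SUV}. For $\eta\in\DD$ one has the Clark--Ocone formula \cite{SUV}
\begin{equation}\label{CO}
\eta=\E\eta+\int_{]0,T]\times\R}\E[D_{r,x}\eta\,|\,\F_{r-}]\,M(dr,dx).
\end{equation}
For a function $m\ge0$ on $\R$, the notation $|D\eta|\le m$ means that $\eta\in\DD$ and $|D_{r,x}\eta|\le m(x)$ holds $\PP\otimes dr\otimes\mu$-a.e. For $h\in L_2([0,T])$ and $(r,x)\in\,]0,T]\times\R_0$ define maps on $\Omega$ by
\[
\tau_h(W,N)=\Big(W+\int_0^\cdot h(s)ds,\,N\Big),\qquad \tau_{r,x}(W,N)=(W,\,N+\delta_{(r,x)}).
\]
An almost sure statement remains true after composition with $\tau_h$, by the Cameron--Martin theorem. The same holds for $\tau_{r,x}$ and a.e.\ $(r,x)$, by \cite[Lemma 2.2]{GS}. All assertions about $\tau_{r,x}$ are meant for $dr\otimes\nu$-a.e.\ $(r,x)$. The following facts are essentially known, compare Sugita \cite{Sugita}. A proof is given in the appendix.

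\begin{lemma}\label{shift}
\begin{enumerate}[label=(\roman*)]
\item For $\uZ\in L_2(M)$ let $I_t(\uZ)=\int_{]t,T]\times\R}\uZ\,dM$. Then a.s.
\[
I_t(\uZ)\circ\tau_h=I_t(\uZ\circ\tau_h)+\int_t^T(Z_s\circ\tau_h)h(s)ds,\qquad I_t(\uZ)\circ\tau_{r,x}=I_t(\uZ\circ\tau_{r,x})\quad(t\ge r).
\]
\item If $|D\eta|\le m$, then a.s.\ $|\eta\circ\tau_h-\eta|\le m(0)\|h\|_1$ for each $h$, and $|\eta\circ\tau_{r,x}-\eta|\le m(x)$. The converse holds if $\eta\in L_2$ and $m\in L_2(\mu)$. In particular, for such $m$ the set $\{\eta:|D\eta|\le m\}$ is closed in $L_2$.
\item Let $\mathsf H$ be a separable Hilbert space, $\eta\in L_2(\PP;\mathsf H)$ and $m\in L_2(\mu)$. If the two inequalities in (ii) hold with the norm of $L_2(\PP;\mathsf H)$ on the left, then $\eta$ belongs to the $\mathsf H$-valued space $\DD(\mathsf H)$.
\end{enumerate}
\end{lemma}

\subsection{Existence and a supremum estimate for Lipschitz generators}
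A progressively measurable $F:\Omega\times[0,T]\times\R^2\times L_2(\nu)\to\R$ is a \emph{Lipschitz generator} if $\int_0^T|F(t,0,0,0)|dt\in L_2$ and, for some $l_1\in L_1([0,T])$ and $l_2\in L_2([0,T])$,
\begin{equation}\label{lip}
|F(t,y,z,\bu)-F(t,y',z',\bu')|\le l_1(t)|y-y'|+l_2(t)\big(|z-z'|+\|\bu-\bu'\|\big).
\end{equation}
We use the following standard result, see \cite[Theorem 3.1 and Section 4]{GS18}.

\begin{thm}\label{standard}
For a Lipschitz generator $F$ and $\xi\in L_2$, the BSDE $(\xi,F)$ has a unique solution. If $\Theta^1,\Theta^2$ solve $(\xi^i,F+e^i)$ on $[t_0,T]$, where the $e^i$ are progressively measurable processes, then on this interval
\begin{equation}\label{apriori}
\|\Delta Y\|_{\Sp}+\|\Delta\uZ\|_{L_2(M)}\le C(l_1,l_2)\,\Big\||\Delta\xi|+\int_{t_0}^T|\Delta e_s|ds\Big\|_{L_2}.
\end{equation}
\end{thm}

The bound in the next lemma does not depend on $l_1$ and $l_2$. The proof applies It\^o's formula to a squared distance, as in the viability theory of Buckdahn, Quincampoix and R\u a\c scanu \cite{BQR}; see Zhu \cite{Zhu} for the case with jumps.

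\begin{lemma}\label{sup}
In the situation of Theorem \ref{standard}, suppose that for some nonnegative $c\in L_1([0,T])$
\begin{equation}\label{oneside}
F(t,y',z,\bu')-F(t,y,z,\bu)\le\int_{\R_0}(\bu-\bu')\,d\nu+c(t)m
\end{equation}
whenever $m\ge0$, $0\le y'-y\le m$ and $0\le\bu-\bu'\le2m$. If $|\Delta\xi|\le q$ and $|\Delta e_t|\le p(t)$, with a constant $q$ and $p\in L_1([0,T])$, then
\[
|\Delta Y_t|\le m(t):=q\,e^{\int_t^Tc}+\int_t^Tp(s)e^{\int_t^sc}ds,\qquad t_0\le t\le T.
\]
\end{lemma}

\begin{proof}
Let $\phi(t,y)=\frac12((y-m(t))^+)^2+\frac12((-y-m(t))^+)^2$. It\^o's formula applies to both summands, since $(x^+)^2$ has an absolutely continuous derivative \cite[Section IV.7]{Protter}. Write $(y,z,\bu)=(\Delta Y_{t-},\Delta Z_t,\Delta U_t)$. Where $|y|\le m$, the drift of $\phi(t,\Delta Y_t)$ is nonnegative by convexity. Where $y=m+d$ with $d>0$, the identity $-m'=cm+p$ shows that the drift equals
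\begin{equation}\label{drift}
d\,\big(cm+p-\Delta e_t-F(t,\Theta^1_t)+F(t,\Theta^2_t)\big)+\tfrac12z^2+\int_{\R_0}\big(\phi(t,y+\bu)-\phi(t,y)-d\,\bu\big)d\nu .
\end{equation}
Let $\pi$ be the projection of $\R$ onto $[-m,m]$ and put $\bv=\pi(y+\bu)-m$. Then $-2m\le\bv\le0$ and $|\bv|\le|\bu|$. Since $y+\bu-\pi(y+\bu)=d+\bu-\bv$, we have
\[
\phi(t,y+\bu)-\phi(t,y)-d\,\bu=\tfrac12(\bu-\bv)^2+d\,|\bv| .
\]
In particular $\bv\in L_1(\nu)$. Passing from $\Theta^2_t$ to $\Theta^1_t$ through the point $(Y^2_t+m,Z^2_t,U^2_t+\bv)$, we get from \eqref{oneside} and \eqref{lip}
\[
F(t,\Theta^1_t)-F(t,\Theta^2_t)\le cm+\int|\bv|\,d\nu+l_1d+l_2(|z|+\|\bu-\bv\|).
\]
The terms with $cm$ and $\int|\bv|\,d\nu$ cancel in \eqref{drift}. By Young's inequality the rest is at least $-(l_1+l_2^2)d^2=-2(l_1+l_2^2)\phi(t,y)$. For $y<-m$ exchange the two solutions.

Hence $\exp\big(2\int_0^t(l_1+l_2^2)\big)\phi(t,\Delta Y_t)$ is a nonnegative local submartingale. Its supremum is integrable and it vanishes at $T$, so it vanishes identically.
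\end{proof}

\section{Existence, bounds and Malliavin differentiability without comparison}\label{sec3}

Fix a nonnegative $A\in L_2(\mu)$ with $A(0)>0$. For $R\ge1$ let
\[
Q_R=\{(z,\bu)\in\R\times L_2(\nu):\ |z|\le RA(0),\ |\bu|\le RA\ \ \nu\text{-a.e.}\}.
\]
Let $\Q$ be the set of $(Z,U)\in L_2(M)$ that take values $\PP\otimes dt$-a.e.\ in $Q_R$ for some constant $R$. This is what we mean by bounded $(Z,U)$. The generator need only be defined for $(z,\bu)\in\bigcup_RQ_R$.

\begin{assumption}\label{B}
There are nonnegative $a,b\in L_1([0,T])$, a continuous nondecreasing $\ell:[1,\infty[\,\to[1,\infty[$, and measurable $q,p\ge0$ with $q(x)+\int_0^Tp(t,x)dt\le A(x)$, such that the following holds for all $R\ge1$.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} \underline{Terminal value:} $|D\xi|\le q$.
\item\label{B2} \underline{Continuity:} $\f(\cdot,y,z,\bu)$ is $(\F_t^\circ)$-progressively measurable and $\int_0^T|\f(t,0,0,0)|dt\in L_2$. There are $k_R\in L_1([0,T])$ and a continuous, concave, nondecreasing $\varpi_R$ with $\varpi_R(0)=0$ such that on $\R\times Q_R$, for all $(\omega,t)$,
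\[
|\f(t,y,z,\bu)-\f(t,y',z',\bu')|\le k_R(t)\,\varpi_R\big(|y-y'|+|z-z'|+\|\bu-\bu'\|\big).
\]
\item\label{B3} \underline{One-sided condition:} on $\R\times Q_R$, for all $(\omega,t)$,
\[
\f(t,y',z,\bu')-\f(t,y,z,\bu)\le\int_{\R_0}(\bu-\bu')\,d\nu+a(t)\ell(R)\,m
\]
whenever $m\ge0$, $0\le y'-y\le m$ and $0\le\bu-\bu'\le2m$.
\item\label{B4} \underline{Malliavin derivative:} $|D\f(t,y,z,\bu)|\le p(t,\cdot)+b(t)R\ell(R)A$ for all $t$, $y$ and $(z,\bu)\in Q_R$.
\item\label{B5} \underline{Osgood condition:} $\displaystyle\int_1^\infty\frac{ds}{s\ell(s)}>\|a+b\|_1$.
\end{enumerate}
\end{assumption}

\begin{rem}
\begin{enumerate}[label=(\roman*)]
\item With $y=y'$ and without its last term, \ref{B3} is the comparison condition (A$\gamma$) of \cite{GS}.
\item For $0\le\bv\le2m$ one has $l\|\bv\|\le\int\bv\,d\nu+l^2m/2$. So a generator that is Lipschitz in $(y,\bu)$ satisfies \ref{B3} with $\ell\equiv1$, whatever its behaviour in $z$.
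\item If the integral in \ref{B5} diverges, there is no restriction on $T$ or on the size of the data.
\end{enumerate}
\end{rem}

By \ref{B5} the equation $-R'=(a+b)R\,\ell(R)$, $R(T)=1$, has a solution on $[0,T]$. We set
\begin{gather*}
c(t)=a(t)\ell(R(t)),\qquad \bar p(t,x)=p(t,x)+b(t)R(t)\ell(R(t))A(x),\\
m(t,x)=q(x)e^{\int_t^Tc}+\int_t^T\bar p(s,x)e^{\int_t^sc}ds .
\end{gather*}
The function $m$ is nonincreasing in $t$. Variation of constants in the equation for $R$ gives
\begin{equation}\label{mR}
m(t,x)\le R(t)A(x).
\end{equation}

\begin{thm}\label{main}
Under Assumption \ref{B} the BSDE \eqref{bsde} has exactly one solution in $\Sp\times\Q$. For every $t$ we have $|DY_t|\le m(t,\cdot)$, and almost everywhere
\begin{equation}\label{ZU}
|Z_t|\le m(t,0),\qquad |U_t(x)|\le m(t,x).
\end{equation}
If $|\xi|\le A_\xi$ and $|\f(t,0,0,0)|\le k_f(t)$, with a constant $A_\xi$ and $k_f\in L_1([0,T])$, then
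\begin{equation}\label{Ybound}
|Y_t|\le A_\xi e^{\int_t^Tc}+\int_t^Tk_f(s)e^{\int_t^sc}ds .
\end{equation}
If $\f$ satisfies \eqref{lip} on $\R\times Q_{R(0)}$, then also $Z\in L_2([0,T];\DD)$ and $U\in L_2([0,T]\times\R_0;\DD)$.
\end{thm}

\begin{proof}
\textbf{Step 1} (Truncation and approximation).
Let $\pi_t$ cut off $z$ at $\pm R(t)A(0)$ and $\bu(x)$ at $\pm R(t)A(x)$, and put $\hat\f(t,y,z,\bu)=\f(t,y,\pi_t(z,\bu))$. The cut-off is pointwise nondecreasing and $1$-Lipschitz. Hence $\hat\f$ satisfies \eqref{oneside} on all of $\R^2\times L_2(\nu)$.

Apply Lemma \ref{shift}(ii) and \ref{B4} to a countable dense set of points $\theta=(y,z,\bu)$. By Fubini's theorem and continuity we get, $\PP\otimes dt$-a.e.\ and simultaneously for all $\theta$,
\begin{equation}\label{fshift}
|\hat\f(t,\theta)\circ\tau_h-\hat\f(t,\theta)|\le\bar p(t,0)\|h\|_1,\qquad |\hat\f(t,\theta)\circ\tau_{r,x}-\hat\f(t,\theta)|\le\bar p(t,x).
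\end{equation}

Write $k=k_{R(0)}$ and $\varpi=\varpi_{R(0)}$, and let $d_0$ be the diameter of $Q_{R(0)}$ for the norm $|z|+\|\bu\|$. Since $\varpi$ is subadditive,
\begin{equation}\label{mod}
|\hat\f(t,\theta+\theta')-\hat\f(t,\theta)|\le k(t)\big[\varpi(|y'|)+\varpi\big(d_0\wedge(|z'|+\|\bu'\|)\big)\big].
\end{equation}
As in \cite{LSM,Jia} we regularise by inf-convolution:
\[
\f_n(t,\theta)=\inf_{\theta'}\big\{\hat\f(t,\theta+\theta')+n\big(k(t)|y'|+|z'|+\|\bu'\|\big)\big\},\qquad n\ge\varpi(1).
\]
The infimum may be taken over a countable set. The $\f_n$ form an increasing sequence of Lipschitz generators, and
\[
0\le\hat\f-\f_n\le\eps_n(t):=k(t)\sup_{s\ge0}(\varpi(s)-ns)+\sup_{0\le s\le d_0}(k(t)\varpi(s)-ns).
\]
By dominated convergence $\|\eps_n\|_1\to0$. The inequalities \eqref{oneside} and \eqref{fshift} are preserved by translations in $\theta$ and by infima, so they hold for $\f_n$. Their right-hand sides are nonnegative, so they also hold for $\f_{n,i}=(-i)\vee\f_n\wedge i$.

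\medskip\noindent\textbf{Step 2} (The derivative of $Y$).
Let $\Theta$ solve the BSDE with generator $F=\f_{n,i}$ and terminal value $\xi_i=(-i)\vee\xi\wedge i$. Then $Y$ is bounded. Fix $t_0$, and let $\tau$ be either $\tau_h$ with $h=0$ on $]t_0,T]$, or $\tau_{r,x}$ with $r\le t_0$. By Lemma \ref{shift}(i), $\Theta\circ\tau$ satisfies on $[t_0,T]$ the equation $(\xi_i\circ\tau,F+e)$, where
\[
e_s(\omega)=F(\tau\omega,s,\Theta_s(\tau\omega))-F(\omega,s,\Theta_s(\tau\omega)).
\]
The stochastic integral in this equation is bounded because all other terms are. So $\Theta\circ\tau$ is a solution. Lemma \ref{sup}, with \ref{B1} and \eqref{fshift}, gives
\[
|Y_{t_0}\circ\tau_h-Y_{t_0}|\le m(t_0,0)\|h\|_1,\qquad|Y_{t_0}\circ\tau_{r,x}-Y_{t_0}|\le m(t_0,x).
\]
Shifts after time $t_0$ do not change $Y_{t_0}$, so these bounds hold for all $h$ and a.e.\ $(r,x)$. Thus $|DY_{t_0}|\le m(t_0,\cdot)$.

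Let $\Theta^n$ solve $(\xi,\f_n)$. As $i\to\infty$, we have $\int_0^T|\f_{n,i}-\f_n|(s,\Theta^n_s)ds\to0$ in $L_2$. Hence \eqref{apriori} and Lemma \ref{shift}(ii) yield $|DY^n_t|\le m(t,\cdot)$ for every $t$.

\medskip\noindent\textbf{Step 3} (Passage to the limit).
For $n'\ge n$ the triple $\Theta^{n'}$ solves $(\xi,\f_n+e)$ with $|e|\le\eps_n$. Lemma \ref{sup} gives
\[
|Y^n-Y^{n'}|\le d_n:=e^{\|c\|_1}\|\eps_n\|_1\to0 .
\]
By It\^o's formula and \eqref{mod},
\[
\|\uZ^n-\uZ^{n'}\|^2_{L_2(M)}\le2d_n\big(\|\eps_n\|_1+\|k\|_1(\varpi(d_n)+\varpi(d_0))\big)\to0 .
\]
So $\Theta^n$ converges in $\Sp\times L_2(M)$ to some $\Theta=(Y,Z,U)$. By \eqref{mod} and dominated convergence, $\f_n(\cdot,\Theta^n)\to\hat\f(\cdot,\Theta)$ in $L_1(\PP\otimes dt)$. Therefore $\Theta$ solves $(\xi,\hat\f)$, and $|DY_t|\le m(t,\cdot)$.

The zero triple solves $(0,\f_n-\f_n(\cdot,0))$. Applying Lemma \ref{sup} to this triple and $\Theta^n$, and letting $n\to\infty$, we obtain \eqref{Ybound}.

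\medskip\noindent\textbf{Step 4} (Removal of the truncation).
For $s<t$ put $J_{s,t}=\int_s^t\hat\f(r,\Theta_r)dr$. Computing $Y_t-\E[Y_t|\F_s]$ from the BSDE and from \eqref{CO} gives
\[
\int_{]s,t]\times\R}\big(\uZ_{r,x}-\E[D_{r,x}Y_t|\F_{r-}]\big)M(dr,dx)=J_{s,t}-\E[J_{s,t}|\F_s].
\]
Since $|D_{r,x}Y_t|\le m(t,x)\le m(r,x)$ for $r\le t$, the It\^o isometry implies
\[
\E\int_s^t\!\int_\R\big((|\uZ_{r,x}|-m(r,x))^+\big)^2\mu(dx)dr\le\E J_{s,t}^2 .
\]
Sum over a partition of $[0,T]$. By \eqref{mod} we have $\int_0^T|\hat\f(r,\Theta_r)|dr\in L_2$, so the sum on the right tends to zero with the mesh. This proves \eqref{ZU}. By \eqref{mR}, $\pi_t(Z_t,U_t)=(Z_t,U_t)$ a.e., and $\Theta$ solves \eqref{bsde}.

\medskip\noindent\textbf{Step 5} (Uniqueness).
Take two solutions on $[t_0,T]$ with the same terminal value and with $(Z^i,U^i)\in Q_R$ a.e. Construct $\f_n$ as in Step 1, with the constant $R$ in place of $R(t)$. Both triples solve equations $(\xi,\f_n+e^i)$ with $0\le e^i\le\eps_n$. Lemma \ref{sup} gives $|\Delta Y|\le e^{\ell(R)\|a\|_1}\|\eps_n\|_1\to0$. Hence $\Delta Y=0$, and then $\Delta\uZ=0$. This step uses only \ref{B2} and \ref{B3}.

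\medskip\noindent\textbf{Step 6} (Differentiability of $Z$ and $U$).
Under the additional assumption $\hat\f$ is a Lipschitz generator. By the bounds already proved, the shifted triples belong to $\Sp\times L_2(M)$. By Lemma \ref{shift}(i) and \eqref{fshift}, $\Theta\circ\tau_h$ solves $(\xi\circ\tau_h,\hat\f+e)$ on $[0,T]$ with
\[
|e_s|\le\bar p(s,0)\|h\|_1+m(0,0)|h(s)|.
\]
Likewise $\Theta\circ\tau_{r,x}$ solves $(\xi\circ\tau_{r,x},\hat\f+e)$ on $[r,T]$ with $|e_s|\le\bar p(s,x)$, and it agrees with $\Theta$ before time $r$. From \eqref{apriori} we get
\[
\|\uZ\circ\tau_h-\uZ\|_{L_2(M)}\le C\|h\|_1,\qquad\|\uZ\circ\tau_{r,x}-\uZ\|_{L_2(M)}\le CA(x).
\]
Lemma \ref{shift}(iii) with $\mathsf H=L_2(dt\otimes\mu)$ completes the proof.
\end{proof}

\begin{rem}
Under \cite[Assumption 3.2]{GS}, the truncated generator in the proof of \cite[Theorem 3.4]{GS} is Lipschitz and satisfies Assumption \ref{B} with $\ell\equiv1$, $b=0$ and the functions $a$, $p$, $q=A_{D\xi}$ used there. Then $c=a$, and \eqref{ZU} and \eqref{Ybound} are the estimates which make that truncation inactive. So the existence, the bounds and the differentiability in that theorem follow from Theorem \ref{main}. They do not require the condition ($\mathcal A$6) of \cite{GS} on the Lipschitz continuity of $D_{\cdot,0}f$.
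\end{rem}

\section{The exact range of the slope condition}\label{sec4}

We return to generators of the form \eqref{form}. Fix a measurable $\kappa:\R_0\to[0,\infty[$ and a continuous nondecreasing $L:[0,\infty[\,\to\,]0,\infty[$.

\begin{assumption}\label{C}\leavevmode
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $|D\xi|\le q$ and $|Df(t,y,z,v)|\le p(t,\cdot)$, where $q+\int_0^Tp(t,\cdot)dt\le A$. Here $A\in L_2(\mu)$ is bounded, $A(0)>0$ and $\int A\kappa\,d\nu<\infty$.
\item\label{C2} $f$ is $(\F^\circ_t)$-progressively measurable, continuously differentiable in $v$, and $\int_0^T|f(t,0,0,0)|dt\in L_2$. There are $l_1\in L_1([0,T])$, $l_2\in L_2([0,T])$ and a nondecreasing $\rho$ such that for $|z|,|z'|,|v|,|v'|\le R$
\[
|f(t,y,z,v)-f(t,y',z',v')|\le l_1(t)|y-y'|+l_2(t)\rho(R)(|z-z'|+|v-v'|).
\]
\item $g:[0,T]\times\R\to\R$ is measurable and continuously differentiable in $w$, with $g(t,0)=0$ and $|\partial_wg(t,w)|\le\rho_g(|w|)$ for a nondecreasing $\rho_g$.
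\item\label{C4} $\partial_vf(t,y,z,v)\,\partial_wg(t,w)\ge-L(R)$ whenever $|z|,|w|\le R$ and $|v|\le R\rho_g(R)$.
\end{enumerate}
\end{assumption}

The condition $\int A\kappa\,d\nu<\infty$ ensures that $G$ is defined on each $Q_R$. It holds automatically if $\kappa\in L_2(\nu)$. For $g(t,w)=w$ we take $\rho_g\equiv1$.

\begin{thm}\label{crit}
Let $\nu$ and $T>0$ be arbitrary. The BSDE \eqref{bsde} has a solution in $\Sp\times\Q$ for all data satisfying Assumption \ref{C} if and only if \eqref{osgood} holds. More precisely:
\begin{enumerate}[label=(\alph*)]
\item If \eqref{osgood} holds, then Theorem \ref{main} applies to all such data. If $\kappa\in L_2(\nu)$, this includes its last assertion.
\item If \eqref{osgood} fails, there are such data, with bounded $\xi$, $g(t,w)=w$ and a deterministic $f=f(v)$, for which there is no solution in $\Sp\times\Q$. If $\kappa\in L_2(\nu)$, there is also no solution with bounded $Y$.
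\item Suppose that \eqref{osgood} fails, $\kappa\in L_2(\nu)$ and the Brownian part is present. Then there are such data, with bounded $\xi$, $g(t,w)=w$ and a deterministic $f(t,z,v)$ that is affine in $v$ with $|\partial_vf|\le L(|z|)$, for which there is no solution with bounded $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1} (Proof of (a)).
By \eqref{osgood}, $\Lambda\circ L$ is finite, and hence continuous by dominated convergence. Put $R'=R\max\{\sup A,\int A\kappa\,d\nu\}$. On $Q_R$ we have $|z|,|\bu|\le R'$ and $|G|\le R'\rho_g(R')$, and
\[
|G(t,\bu)-G(t,\bu')|\le\rho_g(R')\inf_{i\ge1}\Big(2R\int_{\{\kappa>iA\}}A\kappa\,d\nu+i\|A\|\,\|\bu-\bu'\|\Big).
\]
The right-hand side is a concave modulus of continuity, which gives \ref{B2}. If $\kappa\in L_2(\nu)$, it may be replaced by $\rho_g(R')\|\kappa\|\|\bu-\bu'\|$, which gives \eqref{lip}.

Let $0\le\bu-\bu'\le2m$. Differentiating along the segment from $\bu$ to $\bu'$ and using \ref{C4}, we get
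\[
\f(t,y,z,\bu')-\f(t,y,z,\bu)\le\int L(R')\kappa\,(\bu-\bu')\,d\nu\le\int(\bu-\bu')\,d\nu+2m\Lambda(L(R')).
\]
So Assumption \ref{B} holds with $a=l_1+2$, $b=0$ and $\ell(R)=1+\Lambda(L(R'))$.

\medskip\noindent\textbf{Step 2} (Scales for the counterexamples).
From now on \eqref{osgood} fails. Then $\Lambda\not\equiv0$, so $\Lambda$ grows at least linearly. The integral therefore remains finite if we replace $L(R)$ by $L(R)\wedge\log^2(e+R)$, and we do so. There are two cases.
\begin{itemize}
\item[I.] $\Lambda\circ L$ is finite. This is the case if $\kappa\in L_2(\nu)$, because $\Lambda(s)\le s^2\|\kappa\|^2/4$.
\item[II.] $\Lambda(L(R_*))=\infty$ for some $R_*$. Here we further replace $L$ by $L\wedge L(R_*)$.
\end{itemize}
Put $R_n=\exp(9^n)$ and $L_n=L(R_n)\le100^n$. Splitting the integral in \eqref{osgood} at the points $R_n$ shows that $\sum_n9^n/(1+\Lambda(L_n))<\infty$.

For large $n$ we choose numbers $0<\eta_n\le1/R_n$ and increasing sets $B_n\subset\{L_n\kappa>1\}$ of finite measure, on each of which $\kappa$ is bounded. Write
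\[
\nu_n=\nu(B_n),\qquad K_n=\int_{B_n}\kappa\,d\nu,\qquad\lambda_n=L_nK_n-\nu_n,\qquad\delta_n=\lambda_n^{-1}\log(R_{n+1}^{12}/\eta_n).
\]
Enlarging $B_n$ lets $\lambda_n$ increase to $\Lambda(L_n)$. In Case I take $\eta_n=1/R_n$ and $\lambda_n\ge\frac12\Lambda(L_n)\ge1$. In Case II proceed inductively. Given $B_n$, let $C_n$ be the constant in \eqref{apriori} for $l_1=0$ and $l_2=L(R_*)\|\kappa\one_{B_n}\|$. Choose $\eta_{n+1}\le\eta_n/2$ with $C_n\eta_{n+1}\le1/n$. Then choose $B_{n+1}$ so large that $\lambda_{n+1}\ge1$ and $\delta_{n+1}\le2^{-n}$.

In both cases $\sum_n\delta_n<\infty$. Fix a large $j$ with $\sum_{n\ge j}\delta_n<T\wedge1$, and put
\[
t_j=T,\qquad t_{n+1}=t_n-\delta_n,\qquad I_n=\,]t_{n+1},t_n],\qquad t_\infty=\lim_nt_n>0 .
\]
Below, all indices are at least $j$.

\medskip\noindent\textbf{Step 3} (An exploding solution).
Let $\Phi(v)=\int_0^vL(|s|)ds$ and $f(v)=-\Phi(v)$. Keeping the $t_n$ fixed, enlarge $\eta_j$ so that it exceeds $R_{j+1}$ and $K_jL_jR_j/\lambda_j$. Define
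\[
\chi_n(t)=\one_{\{N(]0,t\wedge t_n]\times B_n)=0\}},\qquad\xi=\sum_n\frac{\eta_n}{K_n}\chi_n(T),\qquad A=\one_{\{0\}}+\sum_n\frac{\eta_n}{K_n}\one_{B_n}.
\]
Since $1+\nu_n\le L_nK_n$ and $\sum_n\eta_nL_n<\infty$, the variable $\xi$ is bounded and $A$ is bounded and $\mu$-integrable. Moreover $\int A\kappa\,d\nu=\sum_n\eta_n<\infty$, and $|D\xi|\le A$ by Lemma \ref{shift}(ii). So Assumption \ref{C} holds.

Consider the triangular system of ordinary differential equations
\begin{equation}\label{ode}
\gamma_n=\eta_n\ \text{ on }[t_n,T],\qquad-\gamma_n'=K_n\big(\Phi(S_n)-\Phi(S_{n-1})\big)-\nu_n\gamma_n\ \text{ for }t<t_n,
\end{equation}
where $S_n=\gamma_j+\dots+\gamma_n$ and $S_{j-1}=0$. At each $t>t_\infty$ only finitely many equations are active. Let $]t_*,T]\subset\,]t_\infty,T]$ be the maximal interval of existence. Each $\gamma_n$ is positive there, since $0$ solves the $n$-th differential equation. On $]t_*,T]$ put
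\[
Y_t=\sum_n\frac{\gamma_n(t)}{K_n}\chi_n(t),\qquad Z_t=0,\qquad U_t=-\sum_{n:\,t\le t_n}\frac{\gamma_n(t)}{K_n}\chi_n(t-)\one_{B_n}.
\]
For $t\in I_k$ we have $\chi_j(t-)\ge\dots\ge\chi_k(t-)$, because the $B_n$ increase. Since $\Phi$ is odd, it follows that
\[
\f(U_t)=\Phi\Big(\sum_{n\le k}\gamma_n(t)\chi_n(t-)\Big)=\sum_{n\le k}\chi_n(t-)\big(\Phi(S_n(t))-\Phi(S_{n-1}(t))\big).
\]
Also $d\chi_n(t)=-\chi_n(t-)(\tilde N(dt,B_n)+\nu_ndt)$ for $t\le t_n$. Together with \eqref{ode}, this shows that $(Y,Z,U)$ solves the BSDE on every $[t_0,T]$ with $t_0>t_*$. On such an interval $Y$ is bounded and $(Z,U)$ stays in some $Q_R$.

We claim that $\gamma_n\ge R_{n+1}$ on $]t_*,t_{n+1}]$. For $n=j$ we have $-\gamma_j'\ge\lambda_j\gamma_j-K_jL_jR_j$, so $\gamma_j\ge\eta_j>R_{j+1}$ throughout. Suppose the claim holds for $n-1$. For $t<t_n$ we then have $S_{n-1}\ge R_n$, and hence $-\gamma_n'\ge\lambda_n\gamma_n$. Thus $\gamma_n(t)\ge\eta_ne^{\lambda_n\delta_n}\ge R_{n+1}$ for $t\le t_{n+1}$.

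If $t_*>t_\infty$, one of the active $\gamma_n$ is unbounded near $t_*$. If $t_*=t_\infty$, then $\gamma_n\ge R_{n+1}$ on $I_{n+1}$ for every $n$. The event $\{\chi_n(T)=1\}$ has positive probability, and on it $|G(U_t)|\ge\gamma_n(t)$ and $Y_t\ge\gamma_n(t)/K_n$ for $t\le t_n$. So in either case $G(U)$ is not essentially bounded on $]t_*,T]$. If $\kappa\in L_2(\nu)$, then $K_n\le L_n\|\kappa\|^2$, and $Y$ is not essentially bounded either.

\medskip\noindent\textbf{Step 4} (Proof of (b)).
It suffices to show that a solution $\Theta'$ of the kind named in (b) agrees with $(Y,Z,U)$ on each $[t_0,T]$ with $t_0>t_*$.

Let $\Theta'\in\Sp\times\Q$. In Case I, Step 1 shows that \ref{B2} and \ref{B3} hold, so Step 5 of the proof of Theorem \ref{main} applies. In Case II, both triples solve equations with the Lipschitz generator $-\Phi(\int_{B_n}\bu\kappa\,d\nu)$, up to errors bounded by
\[
C\int_{\R_0\setminus B_n}A\kappa\,d\nu\le2C\eta_{n+1},
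\]
where $C$ does not depend on $n$. By \eqref{apriori}, $\|\Delta Y\|_{\Sp}+\|\Delta\uZ\|_{L_2(M)}\le4CT\,C_n\eta_{n+1}\to0$.

Now let $\kappa\in L_2(\nu)$ and let $Y'$ be bounded. Since $\Phi(v)=o(v^2)$ at infinity, It\^o's formula for $|Y'|^2$ gives
\[
\E\Big[\int_t^T\|U'_s\|^2ds\,\Big|\,\F_t\Big]\le C+\frac12\E\Big[\int_t^T\|U'_s\|^2ds\,\Big|\,\F_t\Big].
\]
By iterated conditioning, the $i$-th moment of $\int_0^T\|U'_s\|^2ds$ is at most $i!\,(2C)^i$. So this variable has an exponential moment of some order. On $[t_0,T]$,
\[
|\f(U_s)-\f(U'_s)|\le l_s\|\Delta U_s\|,\qquad l_s=\|\kappa\|\log^2\big(C'+\|\kappa\|\|U'_s\|\big),
\]
and therefore $\E\exp\int_{t_0}^Tl_s^2ds<\infty$. By It\^o's formula, $\exp(\int_{t_0}^tl_s^2ds)|\Delta Y_t|^2$ is a local submartingale. Its supremum is integrable and it vanishes at $T$. Hence $\Delta Y=0$.

\medskip\noindent\textbf{Step 5} (Building blocks for (c)).
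Let $\kappa\in L_2(\nu)$. We use the scales of Step 2 with $j$ large enough for the estimates below. Put $f=0$ for $t\le t_\infty$, and for $t\in I_n$
\[
f(t,z,v)=F_n(z)-L_n\big(1\wedge(z-R_n)^+\big)v,\qquad F_n(z)=\min\{R_n^5|z-2R_n|,\ R_n^{-1}\}.
\]
The $n$-th piece is constant for $|z|\le R_n$. Hence \ref{C2} holds and $|\partial_vf|\le L(|z|)$. We construct a solution forward in time. On $I_n$ it will have $Z$ close to $2R_n$ for as long as it depends on its value at $t_{n+1}$. The term in $v$ then damps this dependence strongly enough to keep $D\xi$ bounded.

Fix $n$. For $t\in[t_{n+1},t_n]$ let $X_t=R_n^2(W_t-W_{t_{n+1}})$, and let $\sigma$ be the first time at which $|X|=1$ (with $\sigma=t_n$ if there is none). Take a smooth $\psi$ with $|\psi|\le2$, $\psi(x)=x$ on $[-1,1]$ and $\psi'$ of compact support. Define
\[
J_t=R_n^4\int_{t_{n+1}}^t|\psi''(X_s)|ds,\quad Z^0_t=2R_ne^{-J_t}\psi'(X_t),\quad Y^0_t=\int_{t_{n+1}}^tZ^0_sdW_s-\int_{t_{n+1}}^tF_n(Z^0_s)ds .
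\]
Then $Z^0=2R_n$ up to time $\sigma$. By It\^o's formula,
\begin{equation}\label{path}
\int_{t_{n+1}}^tZ^0_sdW_s=\frac2{R_n}\Big(e^{-J_t}\psi(X_t)+R_n^4\int_{t_{n+1}}^te^{-J_s}\big(\psi|\psi''|-\tfrac12\psi''\big)(X_s)ds\Big).
\end{equation}
As $\int e^{-J}dJ\le1$, this is bounded by $9/R_n$. Hence $|Y^0|\le10/R_n$, and
\[
\Xi_n:=Y^0_{t_n}+\frac{11}{R_n}-\frac{11}{R_{n+1}}\in\Big[0,\frac{21}{R_n}\Big].
\]
Regard $J$, $Z^0$ and the right-hand side of \eqref{path} as functionals of the path of $W-W_{t_{n+1}}$ on $I_n$. In the supremum norm their Lipschitz constants are $O(R_n^6)$, $O(R_n^7)$ and $O(R_n^9)$. So that of $\Xi_n$ is $O(R_n^{12})$.

Next let $(H,\zeta)$ solve, in the filtration of $X$, the Brownian BSDE
\[
H_t=\Big(1-\sup_{I_n}|X|\Big)^++\int_t^{t_n}R_n^5|\zeta_s|ds-\int_t^{t_n}\zeta_sdW_s .
\]
Theorem \ref{main} gives $|\zeta|\le R_n^2$. By Girsanov's theorem $H$ is a martingale under an equivalent measure. Hence $0\le H\le1$, and $H$ and $\zeta$ vanish after $\sigma$.

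Under the measure $\mathbb Q$ which gives $W$ the drift $-R_n^5\operatorname{sgn}X$, the process $H$ is a supermartingale. By Tanaka's formula and Skorohod's lemma there is a $\mathbb Q$-Brownian motion $\widetilde W$ with
\[
|X_t|=R_n^2\sup_{t_{n+1}\le s\le t}\big(\widetilde W_t-\widetilde W_s-R_n^5(t-s)\big)\le R_n^{-1/2}\,[\widetilde W]^{3/2}.
\]
Here $[\widetilde W]$ is the H\"older constant of order $1/3$ on $I_n$, an interval of length at most $1$. So the constant $H_{t_{n+1}}$ is at least $1-CR_n^{-1/2}\ge\frac12$. Put
\[
\Gamma_n(t)=e^{-\lambda_n(t-t_{n+1})}\,\one_{\{N(]t_{n+1},t]\times B_n)=0\}}\,\frac{H_t}{H_{t_{n+1}}},\qquad\Gamma_n:=\Gamma_n(t_n)\in[0,2R_{n+1}^{-12}].
\]

\medskip\noindent\textbf{Step 6} (Proof of (c)).
The series $P_n=\sum_{k\ge n}\Gamma_n\cdots\Gamma_{k-1}\Xi_k$ converges uniformly. It is $\F_{t_n}$-measurable and satisfies
\[
0\le P_n\le42/R_n,\qquad P_n=\Xi_n+\Gamma_nP_{n+1}.
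\]
Let $\xi=P_j-11/R_j$. The pair $(\Xi_k,\Gamma_k)$ is defined pathwise and depends only on the increments of the noise on $I_k$. It enters $\xi$ through the term
\[
\Gamma_j\cdots\Gamma_{k-1}(\Xi_k+\Gamma_kP_{k+1}),
\]
and for $k>j$ the product in front is at most $2R_k^{-12}$. So if $h$ is supported in $I_k$, then $\tau_h$ changes $\xi$ by at most $C\|h\|_1$, with $C$ independent of $k$. By telescoping and uniform convergence the same bound holds for all $h$.

The shift $\tau_{r,x}$ changes $\xi$ only if $(r,x)\in I_k\times B_k$ for some $k$, and then by at most $1/R_k$. Thus
\[
|D\xi|\le A:=C\one_{\{0\}}+\sum_kR_k^{-1}\one_{B_k}.
\]
Since $\|\one_{B_k}\|\le L_k\|\kappa\|$, condition \ref{C1} holds.

On $[t_{n+1},t_n]$ put $V_t=P_{n+1}\Gamma_n(t)$ and $Y_t=Y^0_t+V_t-11/R_{n+1}$. The pieces fit together, with $Y_{t_n}=P_n-11/R_n$. Since $P_{n+1}\ge0$ and $\lambda_n+\nu_n=L_nK_n$, the product rule gives
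\[
dV_t=-\big(R_n^5|Z^1_t|+L_nK_nV_t\big)dt+Z^1_tdW_t-V_{t-}\tilde N(dt,B_n),
\]
where $Z^1$ is a nonnegative multiple of $\zeta$ and $|Z^1|\le2P_{n+1}R_n^2\le84R_n^{-7}\le R_n^{-6}$.

Let $Z=Z^0+Z^1$ and $U_t=-V_{t-}\one_{B_n}$. Up to time $\sigma$ we have $F_n(Z^0)=0$, $F_n(Z)=R_n^5|Z^1|$ and $Z\ge R_n+1$. After $\sigma$ we have $V=0$ and $Z=Z^0$. In both cases the drift of $Y$ is $-f(t,Z_t,G(U_t))$. So $(Y,Z,U)$ solves the BSDE on each $[t_{n+1},T]$.

On such an interval $G(U)$ is bounded. For any other solution $\Theta'$ the form of $f$ therefore gives
\[
|f(t,Z_t,G(U_t))-f(t,Z'_t,G(U'_t))|\le C(n)\big(|\Delta Z_t|+\|\Delta U_t\|\big).
\]
It\^o's formula for $|\Delta Y|^2$ and Gronwall's lemma show that the two solutions agree. Hence, for every $n$, we have $Z'\ge R_n$ on a set of positive measure.
\end{proof}

\begin{rem}
The first two consequences in the introduction come from the size of $\Lambda$ for $\kappa=1\wedge|x|$. One always has $\Lambda(s)\le s^2\|\kappa\|^2/4$. For $\nu(dx)=|x|^{-1-\alpha}dx$, the order of $\Lambda(s)$ at infinity is $s$, $s\log s$ or $s^\alpha$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.
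\end{rem}

\begin{rem}[Omitting the weight]
Let $\kappa\equiv1$. Then $\Lambda(1)=0$, so Theorem \ref{crit}(a) applies under the slope condition in \eqref{old} if $A\in L_1(\nu)$. If $\nu$ is infinite, then $\Lambda(s)=\infty$ for $s>1$, and \eqref{osgood} holds exactly when $L\le1$.

Integrability of $A$ cannot be dispensed with. Let $A\in L_2(\nu)\setminus L_1(\nu)$ be bounded, $\f(\bu)=\int\bu\,d\nu$ and $\xi=\arctan\int_{]0,T]\times\R_0}A\,d\tilde N$. Then $|D\xi|\le A$, and $\E D_{r,x}\xi\ge c_0A(x)$ on $\R_0$ for some $c_0>0$. Suppose that a solution satisfies $\int|U_t|\,d\nu\le C$. For $\nu(B)<\infty$, multiply the equation on $[T-\eps,T]$ by $\tilde N(]T-\eps,T]\times B)$ and take expectations. By \eqref{CO},
\[
c_0\eps\int_BA\,d\nu\le C\eps+C\eps\sqrt{\eps\nu(B)} .
\]
Dividing by $\eps$ and letting $\eps\to0$ gives $\int_BA\,d\nu\le C/c_0$ for all such $B$, a contradiction.
\end{rem}

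We close with an equation that satisfies every hypothesis of \cite[Theorem 3.4]{GS} except the slope condition and has no solution, even if square integrability is waived.

\begin{example}
Let $N$ be a standard Poisson process, with no Brownian part. Take $\f(u)=(u^-)^2-u$ and $\xi=T^{-1}\one_{\{N_T=0\}}$. The equation reads $dY=-(U^-)^2dt+U\,dN$. Suppose that it holds pathwise for an adapted c\`adl\`ag $Y$ and a predictable $U$.

The event $E_t=\{N_T=N_t\}$ has positive probability and is independent of $\F_t$. On $E_t$ we have $Y_t\ge\xi\ge0$, so $Y\ge0$ a.s. Looking at the jumps, we get $U\ge-Y_-$ a.e. On $E_t\cap\{N_t\ge1\}$ it follows that $Y_s\le\int_s^TY_r^2dr$ for $s\ge t$, and so $Y_t=0$. By independence $Y$ vanishes from the first jump on, and hence $U=-Y_-$ a.e. On $\{N_T=0\}$ we obtain $Y_t=T^{-1}+\int_t^TY_s^2ds$. Thus $Y_t=1/t$, which is impossible at $t=0$.
\end{example}

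\appendix
\section{Appendix}
\subsection*{Proof of Lemma \ref{shift}}

(i) For elementary integrands both identities hold pathwise. Choose elementary $\uZ^n$ such that $\|\uZ^n-\uZ\|_{L_2(dt\otimes\mu)}\to0$ and $\sup_t|I_t(\uZ^n)-I_t(\uZ)|\to0$ almost surely. Both statements survive composition with a shift $\tau$. The first then implies that $I(\uZ^n\circ\tau)\to I(\uZ\circ\tau)$ uniformly in probability. So the identities pass to the limit.

\smallskip
(ii) and (iii). By \cite[Lemma 2.1]{GS}, a variable $\eta\in L_2$ is differentiable in the jump direction if and only if $\eta\circ\tau_{r,x}-\eta\in L_2(\PP\otimes dr\otimes\nu)$, and this difference is then $D_{r,x}\eta$. Applied to coordinates, this extends to $\mathsf H$-valued $\eta$. It remains to treat the Brownian direction.

If $\eta\in\DD$, then a.s.
\[
\eta\circ\tau_h-\eta=\int_0^1\Big(\int_0^Th(r)D_{r,0}\eta\,dr\Big)\circ\tau_{sh}\,ds .
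\]
This is clear for polynomials in Wiener integrals with square integrable $\sigma(N)$-measurable coefficients. It extends by density, because the Cameron--Martin densities of $\tau_{sh}$, $0\le s\le1$, are bounded in $L_2$. The first assertion of (ii) follows.

Conversely, assume the hypothesis of (iii). Let $\varphi$ be such a polynomial with $\mathsf H$-valued coefficients, and write $\partial_h\varphi$ for its derivative along $\tau_{\eps h}$. The Cameron--Martin formula gives
\[
\lim_{\eps\to0}\eps^{-1}\E\langle\eta\circ\tau_{\eps h}-\eta,\varphi\rangle=\E\Big\langle\eta,\ \varphi\int_0^Th\,dW-\partial_h\varphi\Big\rangle .
\]
The difference quotients are bounded in $L_2(\PP;\mathsf H)$, so they converge weakly. Their limit $\mathcal Jh$ is linear in $h$ and has norm at most $m(0)\|h\|_1$. A bounded operator from $L_1([0,T])$ to a Hilbert space has a bounded kernel. Thus $\mathcal Jh=\int_0^Th(r)\zeta_r\,dr$ with $\|\zeta_r\|_{L_2(\PP;\mathsf H)}\le m(0)$.

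On each chaos, $\varphi\mapsto\varphi\int h\,dW-\partial_h\varphi$ is adjoint to $\int h(r)D_{r,0}\,dr$. So the derivative of the $n$-th Wiener chaos component of $\eta$ is the $(n-1)$-th component of $\zeta$. These components are square summable. Hence $\eta$ is differentiable in the Brownian direction, with $D_{r,0}\eta=\zeta_r$. This proves (iii).

Under the pointwise hypothesis in (ii), the weak limit satisfies $|\mathcal Jh|\le m(0)\|h\|_1$ a.s. Take for $h$ the indicators of intervals with rational endpoints. Lebesgue's differentiation theorem then gives $|\zeta|\le m(0)$ a.e. \hfill$\square$

\end{document}
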